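\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mU}{\mathcal U}
\newcommand{\bG}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}

\title[The Jantzen filtration on the principal series]
{The Jantzen filtration on the principal series of a finite reductive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

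\begin{abstract}
We show that the Jantzen conjecture fails for generic principal series of finite groups of Lie type in the defining characteristic $p$, for every simple type of rank at least three and every large $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{Notation}
\begin{itemize}
\item Let $p>3$ be a prime, $k=\overline{\F}_p$, and $\mO$ the ring of Witt vectors of $k$. The Teichm\"uller lift is denoted by $[\cdot]$. A bar denotes reduction modulo the maximal ideal.
\item Let $\bG$ be a pinned, simply connected, semisimple group scheme over $\Z_p$, with Borel subgroup $\mathbf B=\mathbf T\mathbf U$. The groups of $\F_p$-points are $G,B,T,U$. By restriction of scalars, this includes the split and twisted groups over every field $\F_{p^f}$.
\item The symbols $X,R,\Delta,W,\rho$ denote the weight lattice, roots, simple roots, Weyl group and half-sum of positive roots of $\bG_k$. We put $w\cdot\xi=w(\xi+\rho)-\rho$. The \emph{coordinates} of $\xi\in X$ are the numbers $\la\xi,\alpha^\vee\ra$, $\alpha\in\Delta$. A weight is \emph{restricted} if they lie in $[0,p-1]$.
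\item Frobenius acts on $X$ by a diagram automorphism $\pi$, normalized so that $\xi(t)^p=(\pi\xi)(t)$ for $t\in T$.
\item Let $g\mapsto g^*$ be the Chevalley anti-involution. A form is \emph{contravariant} if $\la gv,v'\ra=\la v,g^*v'\ra$. The contravariant dual of a module $Y$ is $Y^\vee$.
\item For dominant $\lambda$, let $V(\lambda)$ be the Weyl module over $\mO$. Its highest weight vector $v_\lambda$ and contravariant form satisfy $\la v_\lambda,v_\lambda\ra=1$. The simple quotient of $\bar V(\lambda)$ is $L(\lambda)$. A simple module \emph{occurs} in $Y$ if it is a composition factor of $Y$.
\item Let $r$ be the largest rank of an irreducible component of $R$. The words \emph{bounded} and \emph{large} refer to constants that depend only on $r$.
\end{itemize}

\subsection{The Jantzen filtration on the principal series}
For $\lambda\in X$ consider the principal series
$$M(\lambda)=\mO[G]\otimes_{\mO[B]}[\lambda],\qquad m=1\otimes 1.$$
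It carries the contravariant form given by
$$\la gm,m\ra=\begin{cases}[\lambda(t)]& g\in U^*tU,\ t\in T,\\ 0& g\notin U^*TU.\end{cases}$$
The corresponding map $M(\lambda)\to M(\lambda)^\vee$ is the standard intertwining operator for the longest element of $W$, see \cite{CL}. Let $J^i$ be the image in $\bar M(\lambda)$ of
$$\{v\in M(\lambda):\la v,M(\lambda)\ra\subset p^i\mO\}.$$
Jantzen \cite{J1} introduced this filtration and proved a sum formula for it. It has since been used in the mod $p$ Langlands program, for instance in \cite{EL}.

For Verma modules, the Jantzen conjecture was proved by Beilinson and Bernstein \cite{BB}. It implies that the layers $J^i/J^{i+1}$ are semisimple, with multiplicities given by Kazhdan--Lusztig polynomials. Its analogue for finite groups is the following question.
\begin{quote}
\emph{If $p$ is large and $\lambda$ is generic, are the layers of $\bar M(\lambda)$ semisimple, with multiplicities depending only on the alcove of $\lambda$?}
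\end{quote}
The answer is positive for $GL_2$ and $GL_3$, by the results of \cite{BP} and \cite{LLLM}. In those cases the generic $\bar M(\lambda)$ is multiplicity free. For general groups Pillen \cite{P} studied the Loewy series of $\bar M(\lambda)$. To our knowledge the question was not decided in any simple type of rank at least three.

We prove two things:
\begin{itemize}
\item Both parts of the question have a negative answer whenever $r\ge3$.
\item On certain composition factors, the form on $M(\lambda)$ has the same leading term as that of a Verma module deformed in a direction \emph{determined by $\lambda$ modulo $p$} (Theorem \ref{comparison}).
\end{itemize}
Williamson \cite{Wi} discovered that the Jantzen filtration of a Verma module for $\mathfrak{sl}_4$ can have non-semisimple layers if one chooses a non-dominant direction of deformation. The definition of $J^i$ above involves no such choice. The second result shows that the character $\lambda$ can nevertheless force a bad direction.

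\subsubsection{Generic weights}
Put $\|\xi\|=\max_{\alpha\in R}|\la\xi,\alpha^\vee\ra|$. We call $\lambda$ \emph{$N$-generic} if
$$\|w\cdot\lambda-\lambda-p\xi\|>N\qquad\text{for all } w\in W\setminus\{1\},\ \xi\in X.$$
Taking $w=s_\alpha$ shows that $\la\lambda+\rho,\alpha^\vee\ra$ is then at distance more than $N/3$ from $p\Z$. Thus $\lambda$ lies deep in its alcove, and $p$ is large when $N$ is large.

\subsubsection{Main Theorem}

\begin{Thm}\label{main}
Assume $r\ge3$. There are $c>0$ and $p_0$, depending only on $r$, with the following property. For every $p\ge p_0$ there is a $cp$-generic restricted weight $\lambda$ such that the layer $J^2/J^3$ of $\bar M(\lambda)$ is not semisimple. In particular the Jantzen filtration of $\bar M(\lambda)$ is neither its radical series nor its socle series.
\end{Thm}

The weights are explicit, see Theorem \ref{criterion}. For example, let $G=SL_4(\F_p)$ and let $N$ be large. Let $\lambda=(l_1,l_2,l_3)$ be $N$-generic and restricted, with $l_1+l_2+l_3+3>2p$. These weights all lie in one alcove. The simple module of highest weight
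$$(2p-3-l_1-l_2,\ \ l_1+l_2+l_3+2-2p,\ \ 2p-3-l_2-l_3)$$
occurs in $J^1/J^2$ if and only if
$$l_1+2l_2+l_3\neq 3p-2.$$
When equality holds, $J^2/J^3$ is not semisimple.

The proof has three steps.
\begin{enumerate}
\item In a Verma module of rank three we single out two composition factors. Their leading forms are a linear and a quadratic function of the direction of deformation. By translation, the same functions describe Weyl modules in characteristic $p$. This is done in Sections \ref{sec:three} and \ref{sec:weyl}.
\item We consider the Weyl modules of highest weights $\lambda+(p-\pi)\mu$ as representations of $\bG(\Z_p)$. Their highest matrix coefficients are $p$-adic analytic in $\mu$, and the value at $\mu=(\pi-p)^{-1}\lambda$ is the matrix coefficient of $M(\lambda)$. We find the dependence on $\mu$ by comparing a fundamental representation with its Frobenius twist. This is done in Section \ref{sec:comparison}. Modulo $p$, Weyl modules with non-restricted highest weights were already used to study principal series in \cite{P} and \cite{LLLM}. We need them modulo $p^3$.
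\item The linear function vanishes on a hyperplane that is not a root hyperplane. In Section \ref{sec:proof} we place a generic weight on it.
\end{enumerate}

\begin{Remark}
We do not treat type $G_2$, and we do not claim that the layers are semisimple away from the hyperplanes found here.
\end{Remark}

\section{On the filtration $J^i$}\label{sec:forms}

\subsection{Forms}
Let $(A,t)$ be $(\mO,p)$ or $(\C[[t]],t)$. Let $Y$ be a free $A$-module of finite rank with a symmetric form, possibly degenerate. Put
$$Y^i=\{y\in Y:\la y,Y\ra\subset t^iA\},$$
let $J^i$ be its image in $\bar Y$, and let $J^\infty=\bigcap_i J^i$. The formula
$$(\bar y,\bar y')_i=t^{-i}\la y,y'\ra \bmod t,\qquad y,y'\in Y^i,$$
defines a form on $J^i$. Diagonalizing, one sees that its radical is $J^{i+1}$, and that $J^\infty$ is the reduction of the radical of $Y$. In particular the layers of a contravariant form are self-dual.

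Now let $S(\xi)$ be a symmetric form on $Y$ whose entries are polynomials over $A$ in variables $\xi=(\xi_1,\xi_2,\xi_3)$. Choose a decomposition $Y=Y'\oplus Y''$ such that $\bar Y''$ is the radical of $S(0)\bmod t$. The Schur complement of $S(\xi)|_{Y'}$ is a form on $Y''$. It has an expansion
$$S_0+S_1(\xi)+S_2(\xi)+\cdots,$$
where $S_j$ is homogeneous of degree $j$ with coefficients in $A$, and $t$ divides $S_0$.

\begin{Lem}\label{family}
For the form $S(t\eta)$, $\eta\in A^3$, one has $J^1=\bar Y''$ and
$$(\cdot,\cdot)_1=t^{-1}S_0+S_1(\eta)\bmod t.$$
If $y,y'\in Y''$ reduce to vectors of $J^2$, then
$$(\bar y,\bar y')_2=\bigl(t^{-2}S_0+t^{-1}S_1(\eta)+S_2(\eta)\bigr)(y,y')\bmod t.$$
\end{Lem}

\begin{proof}
After a change of basis congruent to the identity modulo $t$, the form is the orthogonal sum of a unimodular form on $Y'$ and the Schur complement. The latter is divisible by $t$. Hence, in the new basis, every lift to $Y''$ of a vector of $J^2$ lies in $Y^2$.
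\end{proof}

\subsection{Truncation}\label{truncation}
Let $\gamma=\sum_{\alpha\in\Delta} c_\alpha\alpha$ with $0\le c_\alpha<p$. Let $Y$ be a $\bG_k$-module whose weights are at most $\Lambda$. Its \emph{truncation at $\gamma$} is the graded space
$$Y^\flat=\bigoplus_{0\le\delta\le\gamma}Y_{\Lambda-\delta},$$
with the operators induced by the Chevalley generators $e_\alpha,f_\alpha$. We truncate lattices and Verma modules in the same way.

Since $p>3$ and $c_\alpha<p$, an element of the hyperalgebra of $\mathbf U$ of weight at most $\gamma$ is a polynomial in the $e_\alpha$. The analogous statement holds for $\mathbf U^*$. Therefore every graded subspace of $Y^\flat$ stable under the $e_\alpha,f_\alpha$ is the truncation of the submodule that it generates. Truncation is exact and commutes with duality. It takes $L(\nu)$ to a simple object if $\nu\ge\Lambda-\gamma$, and to zero otherwise.

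We write $Y[\nu]$ for the smallest submodule of $Y$ such that $L(\nu)$ does not occur in the quotient. It is generated by its weight space $Y[\nu]_\nu$. For $\nu\ge\Lambda-\gamma$ its formation commutes with truncation.

\begin{Lem}\label{occurs}
Let $Y$ be a Weyl module or a truncated Verma module over $A$, with its contravariant form. Suppose that $L(\nu)$ does not occur in $\bar Y/J^i$. Then it occurs in $J^i/J^{i+1}$ if and only if $(\cdot,\cdot)_i$ is non-zero on $\bar Y[\nu]_\nu$.
\end{Lem}

\begin{proof}
Let $E=J^i/J^{i+1}$, and let $E'$ be the image of $\bar Y[\nu]$ in $E$. If $L(\nu)$ does not occur in $E$, then $E'=0$. Conversely, if the form vanishes on the generating weight space, then $E'\subset E'^\perp$ by contravariance. Since $L(\nu)$ occurs neither in $E/E'$ nor in its dual $E'^\perp$, it does not occur in $E$.
\end{proof}

\section{The types $A_3$, $B_3$ and $C_3$}\label{sec:three}

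Let $I=\{\alpha_1,\alpha_2,\alpha_3\}$ be a connected Dynkin diagram of rank three, with weight lattice $X_I$ and Weyl group $W_I$. We use the numbering and the standard basis $\epsilon_j$ of Bourbaki.

\subsection{The elements $x,y_1,y_2$}\label{data}
Write $u=(a,b,c,d)$ modulo $(1,1,1,1)$ in type $A_3$, and $u=(a,b,c)$ otherwise. Define $x,y_1,y_2\in W_I$ and roots $\beta_1,\dots,\beta_4$ by the table
$$
\begin{array}{c|c|c}
 & A_3 & B_3,\ C_3\\ \hline
xu & (b,a,d,c) & (c,b,-a)\\
y_1u & (d,b,c,a) & (-a,c,-b)\\
y_2u & (d,a,c,b) & (-b,c,-a)\\
\beta_1,\ \beta_2 & \epsilon_1-\epsilon_3,\ \epsilon_1-\epsilon_4 & \epsilon_1,\ \epsilon_2\\
\beta_3,\ \beta_4 & \epsilon_2-\epsilon_4,\ \epsilon_2-\epsilon_3 & \epsilon_2-\epsilon_3,\ \epsilon_1-\epsilon_3
\end{array}
$$
where $\beta_1,\beta_2$ are doubled in type $C_3$. Define polynomials on $X_I$ by
$$
P_1(\eta)=\begin{cases}\la\eta,\alpha_1^\vee+2\alpha_2^\vee+\alpha_3^\vee\ra& A_3,\ C_3,\\
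\la\eta,2\alpha_1^\vee+4\alpha_2^\vee+\alpha_3^\vee\ra& B_3,\end{cases}
\qquad P_2(\eta)=\la\eta,\beta_1^\vee\ra\la\eta,\beta_2^\vee\ra.
$$
In the standard basis, $P_1$ is proportional to $\eta_1+\eta_2-\eta_3-\eta_4$ or to $\eta_1+\eta_2-\eta_3$. So it is not proportional to a coroot.

The following facts are read off from the table.
\begin{enumerate}
\item[(W1)] One has $x<y_2<y_1$ in the Bruhat order. The lengths are $2,4,5$ in type $A_3$ and $4,6,7$ otherwise.
\item[(W2)] The positive roots $\beta$ with $x<s_\beta x\le y_1$ are $\beta_1,\dots,\beta_4$, and each $s_{\beta_j}x$ covers $x$. Those with $x<s_\beta x\le y_2$ are $\beta_1,\beta_2$.
\item[(W3)] For $j=1,2$, the roots $\beta_j,\beta_{j+2}$ are orthogonal, and their span contains no other positive root. The two lines $\{\beta_j,\beta_{j+2}\}^\perp$ span the plane $P_1=0$.
\item[(W4)] For $j=1,2$ one has $s_{\beta_j}s_{\beta_{j+2}}x\rho\not\ge y_1\rho$. Indeed, the sum of the first two entries is smaller on the left.
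\end{enumerate}

For $n>0$, let $\mA_n$ be the alcove defined by $0<\la u,\beta^\vee\ra<n$ for all positive roots $\beta$. Its upper wall is $a-d=n$, $2a=n$ or $a+b=n$ in type $A_3$, $B_3$ or $C_3$. Put
$$\gamma_i(u)=xu-y_iu,\qquad i=1,2.$$
The coefficients of these vectors on $\alpha_1,\alpha_2,\alpha_3$ are
$$
\begin{array}{c|c|c|c}
 & A_3 & B_3 & C_3\\ \hline
\gamma_1 & b-d,\ a-d,\ a-c & a+c,\ a+b,\ 2b & a+c,\ a+b,\ b\\
\gamma_2 & b-d,\ b-d,\ b-c & b+c,\ 2b,\ 2b & b+c,\ 2b,\ b
\end{array}
$$
This gives one more fact.
\begin{enumerate}
\item[(W5)] Let $u\in\mA_n$. Then $0<\gamma_2(u)<\gamma_1(u)$, and all coefficients of $\gamma_1(u)$ are less than $n$. The coordinates of each of $xu,y_1u,y_2u$ have signs $(-,+,-)$ and absolute values less than $n$.
\end{enumerate}

\subsection{Verma modules}
For $w\in W_I$, let $Z(w)$ be the Verma module of highest weight $w\cdot0$ in characteristic zero, and let $L_w$ be its simple quotient. For $\eta\in X_I\otimes\C$, the Verma module over $\C[[t]]$ of highest weight $x\cdot0+t\eta$ defines a filtration $J^i_\eta$ on $Z(x)$. We call $\eta$ \emph{regular} if it is orthogonal to no root. We use three known results, see \cite[Chapters 5 and 8]{H2}.
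\begin{itemize}
\item (Verma, Bernstein--Gelfand--Gelfand.) If $\beta>0$ and $\la\nu+\rho,\beta^\vee\ra\in\Z_{>0}$, then the Verma module of highest weight $\nu$ contains that of highest weight $s_\beta\cdot\nu$. The highest weight of every composition factor is reached by a chain of such steps.
\item (Jantzen, Shapovalov.) For regular $\eta$,
\begin{equation}\label{sum}
\sum_{i>0}\ch J_\eta^i=\sum_{\beta>0,\ s_\beta x>x}\ch Z(s_\beta x).
\end{equation}
\item (\cite{BB}.) For the direction $\rho$, the multiplicity of $L_y$ in the $i$-th layer of $Z(w)$ is the coefficient of $q^{(l(y)-l(w)-i)/2}$ in the Kazhdan--Lusztig polynomial of the pair $(w,y)$.
\end{itemize}
For $w\le y$, this polynomial is $1$ if $l(y)-l(w)\le2$, and has the form $1+nq$ if $l(y)-l(w)=3$. By (W2), the right side of \eqref{sum} contains $L_{y_1}$ four times and $L_{y_2}$ twice. Hence $n=1$ for the pair $(x,y_1)$, and
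\begin{equation}\label{mult}
[Z(x):L_{y_1}]=2,\qquad [Z(x):L_{y_2}]=1.
\end{equation}
Moreover $L_{y_1}$ occurs in $J^1_\rho/J^2_\rho$, and $L_{y_2}$ occurs in $J^2_\eta/J^3_\eta$ for every regular $\eta$.

Let $Z$ be the truncation of $Z(x)$ at $\gamma_1(\rho)$, and put $Z_i=Z[y_i\cdot0]$. The next proposition is a version of the phenomenon found in \cite{Wi}.

\begin{Prop}\label{verma}
\begin{enumerate}
\item For $i=1,2$ and all $\eta$ one has $Z_i\subset J^i_\eta$. On the weight space $(Z_i)_{y_i\cdot0}$, the form $(\cdot,\cdot)_i$ is $P_i(\eta)$ times a fixed non-zero form.
\item The module $Z^\vee$ has a subquotient, defined over $\Q$, that is generated by a highest weight vector of weight $y_2\cdot0$ and in which $L_{y_1}$ occurs.
\end{enumerate}
\end{Prop}

\begin{proof}
We apply Lemma \ref{family} to the contravariant form $S(\xi)$ at the highest weight $x\cdot0+\xi$. We choose the decomposition over $\Q$, with $Y''$ the radical of $S(0)$, so that $S_0=0$.

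Suppose $\eta\perp\beta_j$. Over $\C((t))$, the deformed Verma module contains the Verma module of highest weight $s_{\beta_j}x\cdot0+t\eta$, and this submodule lies in the radical. Intersecting with the lattice and reducing gives a submodule of $J_\eta^\infty$ with the character of $Z(s_{\beta_j}x)$.

Suppose further that $j\in\{1,2\}$, $\eta\perp\beta_{j+2}$ and $\eta\ne0$. By (W3), the only positive roots integral for $x\cdot0+t\eta$ are $\beta_j,\beta_{j+2}$. So a common composition factor of the two Verma submodules must have highest weight $s_{\beta_j}s_{\beta_{j+2}}x\cdot0+t\eta$. By (W4), their truncations meet trivially. Applying the previous paragraph to their sum, we find that $L_{y_1}$ occurs twice in $J_\eta^\infty$. By \eqref{mult}, $Z_1\subset J_\eta^\infty$.

The inclusion $Z_1\subset J_\eta^1$ holds for all $\eta$, and $(\cdot,\cdot)_1=S_1(\eta)$ is linear in $\eta$. On $Z_1$ it vanishes along two lines that span the plane $P_1=0$. By Lemma \ref{occurs} it is non-zero on $(Z_1)_{y_1\cdot0}$ for $\eta=\rho$. This proves (1) for $i=1$.

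For regular $\eta$ we have $Z_2\subset J_\eta^2$, that is, $S_1(\eta)(Z_2,\cdot)=0$. By linearity this holds for all $\eta$. By \eqref{mult}, $Z_2$ is the truncation of the submodule $Z(y_2)$, so $(Z_2)_{y_2\cdot0}$ is a line. On this line $(\cdot,\cdot)_2=S_2(\eta)$ is quadratic in $\eta$. It is non-zero for regular $\eta$, by Lemma \ref{occurs}. It vanishes if $\eta\perp\beta_1$ or $\eta\perp\beta_2$, since then $Z_2\subset J_\eta^\infty$ by (W2). This proves (1) for $i=2$.

Finally, choose a regular rational $\eta$ with $P_1(\eta)=0$. By (1) and Lemma \ref{occurs}, both copies of $L_{y_1}$ lie in $J^2_\eta$. By \eqref{sum}, neither lies in $J^3_\eta$. Since $Z(y_2)\supset Z(y_1)$, the module $L_{y_1}$ occurs in the image of $Z_2$ in $J^2_\eta/J^3_\eta$. This layer is self-dual, so it is a subquotient of $Z^\vee$.
\end{proof}

\section{Weyl modules}\label{sec:weyl}

From now on $p$ is large and $I\subset\Delta$ is a connected subdiagram of rank three. We denote the restriction map $X\to X_I$ by $\xi\mapsto\xi_I$, and put $P_i(\xi)=P_i(\xi_I)$. For $u\in X_I$ we regard $\gamma_i(u)\in\Z I$ as an element of $X$.

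\begin{Def}
A dominant weight $\Lambda\in X$ has \emph{type} $(u,\eta)$ if
$$(\Lambda+\rho)_I=xu+p\eta,\qquad u\in\mA_p\cap X_I,\quad\eta\in X_I.$$
In this case we put $\Lambda_i=\Lambda-\gamma_i(u)$ for $i=1,2$.
\end{Def}

The weights $\Lambda_i$ are dominant, by (W5).

\begin{Prop}\label{weyl}
Let $\Lambda$ have type $(u,\eta)$, and let $i\in\{1,2\}$.
\begin{enumerate}
\item The module $L(\Lambda_i)$ does not occur in $\bar V(\Lambda)/J^i$. It occurs in $J^i/J^{i+1}$ if and only if $p\nmid P_i(\eta)$.
\item Suppose $p\nmid P_2(\eta)$. Then $L(\Lambda_2)$ occurs exactly once in $\bar V(\Lambda)$. Moreover $\bar V(\Lambda)^\vee$ has a subquotient that is a quotient of $\bar V(\Lambda_2)$ and in which $L(\Lambda_1)$ occurs.
\end{enumerate}
\end{Prop}

\begin{proof}
By (W5) and Section \ref{truncation}, all assertions can be checked on the truncation at $\gamma_1(u)$. For the last one, note that a vector in the truncation killed by all $e_\alpha$ is fixed by $\mathbf U$. The truncation of $V(\Lambda)$, with its form, depends only on $\Lambda_I$. So we may assume $\Delta=I$.

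Suppose first that $u=\rho$. The truncated Verma module over $\mO$ of highest weight $x\cdot0+p\eta$ has the form $S(p\eta)$. Its reduction $\bar Z$ does not depend on $\eta$. Proposition \ref{verma} concerns finitely many finite-dimensional spaces and linear maps over $\Q$. Hence, for large $p$:
\begin{itemize}
\item A composition series of $Z$ reduces to one of $\bar Z$.
\item The submodule $Z_i$ reduces to $\bar Z[\Lambda_i]$. Indeed, $L(\Lambda_i)$ does not occur in $\bar Z/\bar Z_i$, and $\bar Z_i$ has no other simple quotient.
\item The subquotient of Proposition \ref{verma}(2) reduces to a subquotient $E/E'$ of $\bar Z^\vee$ with the same properties.
\item The decomposition $Y'\oplus Y''$ and the identities proved for $S_1,S_2$ are defined over $\Z_p$, and the two fixed forms remain non-zero modulo $p$.
\end{itemize}
Lemmas \ref{family} and \ref{occurs} now give (1) for $\bar Z$. The lattice $V(\Lambda)^\flat$ is the quotient of the truncated Verma module by its radical. So $\bar V(\Lambda)^\flat=\bar Z/J^\infty$, and (1) follows.

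If $p\nmid P_2(\eta)$, the only copy of $L(\Lambda_2)$ in $\bar Z$ survives in $\bar V(\Lambda)^\flat$. Since $E/E'$ has simple head $L(\Lambda_2)$, the module $E\cap(\bar V(\Lambda)^\flat)^\vee$ maps onto $E/E'$. This gives (2).

For general $u$, the weight $\Lambda^0=x\cdot0+p\eta$ lies in the same alcove as $\Lambda$. The translation functor $\Theta$ from $\Lambda^0$ to $\Lambda$ is an equivalence between the two linkage classes. It commutes with duality, and it takes the Weyl and simple modules of highest weights $\Lambda^0,\Lambda^0_i$ to those of highest weights $\Lambda,\Lambda_i$, see \cite[II.7]{J2}. It remains to recall why it preserves the filtration, cf.\ \cite{A}.

An extension of two non-isomorphic simple $\bG_\mO$-modules is killed by $p$. So the decomposition by linkage classes holds for $\bG_\mO$-modules of finite length, and hence for lattices. Thus $\Theta$ lifts to an exact functor over $\mO$. By Nakayama's lemma and a count of ranks, it takes $V(\Lambda^0)$ and its dual to $V(\Lambda)$ and its dual. It takes the map $V(\Lambda^0)\to V(\Lambda^0)^\vee$ given by the form to a map that is non-zero modulo $p$. This is a unit multiple of the corresponding map for $\Lambda$. Since $V^j$ is the kernel of $V\to V^\vee/p^jV^\vee$, the functor $\Theta$ preserves every $J^j$.
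\end{proof}

Suppose that all coordinates of $\eta$ are at least $2$. Then $\la\Lambda,\alpha^\vee\ra\ge p$ for $\alpha\in I$, so the truncation of $V(\Lambda)$ at $\gamma_1(u)$ is the truncated Verma module. For fixed $u$, we identify the modules $\bar V(\Lambda)^\flat$ with each other by matching the vectors $f_{\alpha}\cdots f_{\alpha'}v_\Lambda$. This identifies the spaces $\bar V(\Lambda)[\Lambda_i]_{\Lambda_i}$.

\begin{Cor}\label{leading}
Fix $u$ and $i$, and let all coordinates of $\eta$ be at least $2$. On $\bar V(\Lambda)[\Lambda_i]_{\Lambda_i}$, the form $(\cdot,\cdot)_i$ is $P_i(\eta)$ times a form independent of $\eta$.
\end{Cor}

\begin{proof}
Apply Lemma \ref{family} to the contravariant form at the highest weight $xu-\rho+\xi$. We claim that on the given space $(\cdot,\cdot)_i$ is a polynomial over $k$ of degree at most $i$ in $\eta$. This is clear for $i=1$. For $i=2$, the space lies in $J^2$ for every $\eta$. So, for lifts $y,y'$ of its vectors, the affine function $(p^{-1}S_0+S_1(\eta))(y,y')$ has all its coefficients divisible by $p$. The claim follows.

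By Proposition \ref{weyl} and Lemma \ref{occurs}, this polynomial vanishes at all zeros of $P_i$ in $\F_p^3$. These form $i$ distinct planes, so it is a multiple of $P_i$.
\end{proof}

\section{Comparison of the forms}\label{sec:comparison}

Let $\omega\in X$ be the sum of the fundamental weights of $\alpha_1$ and $\alpha_3$. For bounded dominant $\mu$, the numbers $P_i(\omega+\mu)$ are bounded positive integers, and hence units in $\mO$.

\begin{Def}
A weight $\lambda$ is \emph{adapted to $I$} if it has type $(u,\omega_I)$ for some $u$, and both $\lambda$ and $\lambda_1=\lambda-\gamma_1(u)$ are restricted.
\end{Def}

By (W5), the weight $\lambda_2$ is then restricted too. In this section $\lambda$ is adapted and $N$-generic, with $N$ large.

We recall the theorems of Curtis and Steinberg, see \cite{H1}. The modules $L(\nu)$ with $\nu$ restricted are the distinct simple $kG$-modules, and $L(\nu)^U$ is the highest weight line. For dominant $\xi$ one has $L(\nu+p\xi)=L(\nu)\otimes L(p\xi)$. The module $L(p\xi)$ is the pull-back of $L(\pi\xi)$ by Frobenius. So these two modules, with their contravariant forms, are isomorphic over $G$.

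\subsection{The idempotents}
Put $\sigma_i=L(\lambda_i)$, viewed as a $kG$-module, and
$$\mR=(\mO/p^3)[\bG(\Z/p^3)].$$
The kernel of $\mR\to kG$ is nilpotent. Choose an idempotent $\eps_i\in\mR$ lifting a primitive idempotent of $kG$ that is non-zero on $\sigma_i$. It kills an $\mR$-module of finite length if and only if $\sigma_i$ does not occur in it. The same holds for $\eps_i^*$, since the simple modules are self-dual.

Let $Y$ be $M(\lambda)$, a Weyl module, or a tensor product of Weyl modules. Then $\mR$ acts on $Y/p^3Y$, and we read pairings involving $\mR$ modulo $p^3$.

\begin{Lem}\label{idempotent}
Let $j\le3$. The module $\sigma_i$ does not occur in $\bar Y/J^j$ if and only if $\la\eps_iY,Y\ra\equiv0\bmod p^j$. The same holds with $\eps_i^*$ in place of $\eps_i$.
\end{Lem}

\begin{proof}
The congruence says that $\eps_i$ kills $Y/Y^j$. The reduction of this module is $\bar Y/J^j$, and every layer of its $p$-adic filtration is a quotient of the reduction.
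\end{proof}

\begin{Thm}\label{comparison}
Let $i\in\{1,2\}$ and $z\in\mR\eps_i\mR$. Then $p^i$ divides $\la zm,m\ra$ and $\la zv_\lambda,v_\lambda\ra$, and
$$P_i(\omega)\,\la zm,m\ra\equiv P_i(\omega+\pi^{-1}\lambda)\,\la zv_\lambda,v_\lambda\ra \pmod{p^{i+1}}.$$
\end{Thm}

\subsection{The family $\Lambda(\mu)$}
For $\mu\in X\otimes\Z_p$ put
$$\Lambda(\mu)=\lambda+p\mu-\pi\mu.$$
It vanishes at $\mu_\infty=(\pi-p)^{-1}\lambda$, and $\mu_\infty\equiv\pi^{-1}\lambda \bmod p$.

Let $\mu\in X$ have coordinates in $[0,4]$, and let $\varpi$ be zero or a fundamental weight. Since $\lambda$ is deep in its alcove, the weight $\Lambda(\mu)-\pi\varpi$ is dominant and has type $(u',(\omega+\mu)_I)$ for some $u'$.

We deduce Theorem \ref{comparison} from two lemmas, which are proved afterwards.

\begin{Lem}\label{interpolation}
For every $z\in\mR$ there is a polynomial $F_z$ over $\mO/p^3$, of degree at most $2$ in the coordinates of $\mu$, such that
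$$F_z(\mu_\infty)=\la zm,m\ra,\qquad F_z(\mu)=\la zv_{\Lambda(\mu)},v_{\Lambda(\mu)}\ra.$$
The second equality holds for all $\mu\in X$ such that the coordinates of $\Lambda(\mu)$ are at least $3$.
\end{Lem}

\begin{Lem}\label{separation}
Let $\mu,\varpi$ be as above, and put $\Lambda=\Lambda(\mu)-\pi\varpi$. Suppose that $L(\Xi)$ occurs in the $\bG_k$-module $\bar V(\Lambda)$, and that $\sigma_i$ occurs in the $G$-module $L(\Xi)\otimes L(\pi\varpi)$. Then $\Xi=\Lambda_i$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{comparison}]
Write $\eps=\eps_i$. By linearity we may assume $z=h^*\eps g$ with $g,h\in\mR$. Then $\la zv,v\ra=\la\eps gv,\eps^*hv\ra$ for every vector $v$.

Let $\mathcal B$ be the set of weights with all coordinates in $\{2,3,4\}$. Let $\varpi$ be a fundamental weight, suppose $\mu,\mu+\varpi\in\mathcal B$, and put $\eta=\omega+\mu$. We claim that $p^i$ divides $F_z(\mu)$ and $F_z(\mu+\varpi)$, and that
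\begin{equation}\label{step}
P_i(\eta)F_z(\mu+\varpi)\equiv P_i(\eta+\varpi)F_z(\mu)\pmod{p^{i+1}}.
\end{equation}

Put
$$\Lambda=\Lambda(\mu)-\pi\varpi,\qquad \Lambda'=\Lambda+p\varpi=\Lambda(\mu+\varpi).$$
These weights have types $(u',\eta_I)$ and $(u',(\eta+\varpi)_I)$, with the same $u'$. Consider
$$Y=V(\Lambda)\otimes V(\pi\varpi),\qquad v=v_\Lambda\otimes v_{\pi\varpi}.$$
Highest matrix coefficients are multiplicative in the weight, so $F_z(\mu)=\la zv,v\ra$. Since $p$ is large, the form on $V(\pi\varpi)$ is unimodular. Hence
$$J^i\bar Y=J^i\bar V(\Lambda)\otimes L(\pi\varpi),$$
and $(\cdot,\cdot)_i$ is the tensor product form.

By Proposition \ref{weyl} and Lemma \ref{separation}, $\sigma_i$ occurs neither in $\bar Y/J^i$ nor in $\bar V(\Lambda')/J^i$. Lemma \ref{idempotent} gives the divisibility, together with the following equalities in $k$:
\begin{equation}\label{two}
p^{-i}F_z(\mu)=(\eps g\bar v,\eps^*h\bar v)_i,\qquad
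p^{-i}F_z(\mu+\varpi)=(\eps g\bar v_{\Lambda'},\eps^*h\bar v_{\Lambda'})_i.
\end{equation}
Let $E=\bar V(\Lambda')[\Lambda'_i]$. By Lemma \ref{separation}, $\sigma_i$ does not occur in $\bar V(\Lambda')/E$. So both vectors in the last pairing lie in $E$.

The universal property of the Weyl module gives a $\bG_k$-homomorphism
$$\phi:\bar V(\Lambda')\to\bar V(\Lambda)\otimes L(p\varpi),\qquad
\phi(\bar v_{\Lambda'})=\bar v_\Lambda\otimes\bar v_{p\varpi}.$$
The Lie algebra acts by zero on $L(p\varpi)$. Therefore
$$\phi(f_\alpha\cdots f_{\alpha'}\bar v_{\Lambda'})=f_\alpha\cdots f_{\alpha'}\bar v_\Lambda\otimes\bar v_{p\varpi}.$$
So, on truncations, $\phi$ is the identification used in Corollary \ref{leading}. In particular it maps $E_{\Lambda'_i}$, and hence $E$, into $J^i\bar V(\Lambda)\otimes L(p\varpi)$. We give this module the tensor product form, which is $\bG_k$-contravariant. By Corollary \ref{leading}, the contravariant form
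$$P_i(\eta)\,(e,e')_i-P_i(\eta+\varpi)\,(\phi e,\phi e')_i,\qquad e,e'\in E,$$
vanishes on the generating weight space $E_{\Lambda'_i}$. Hence it vanishes on $E$.

Over $G$, the target of $\phi$ is isomorphic to $\bar Y$. This isomorphism respects the forms and takes $\phi(\bar v_{\Lambda'})$ to $\bar v$. Thus \eqref{step} follows from \eqref{two}.

Any two points of $\mathcal B$ are joined by such steps. So there is $\theta\in\mO$ with
$$F_z(\mu)\equiv p^i\theta\,P_i(\omega+\mu)\pmod{p^{i+1}},\qquad\mu\in\mathcal B.$$
Both sides have degree at most $2$, and the differences of $2,3,4$ are units. By Lagrange interpolation this is a congruence of polynomials. Evaluating it at $\mu=0$ and $\mu=\mu_\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{interpolation}]
We may assume that $z$ is the image of some $g\in\bG(\Z_p)$. The function $\Lambda\mapsto\la gv_\Lambda,v_\Lambda\ra$ is multiplicative.

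If $\bar g\notin U^*TU$, then $p$ divides $\la gv_\varpi,v_\varpi\ra$ for some fundamental weight $\varpi$. In this case we take $F_z=0$.

Otherwise $g\in\mathbf U^*(\Z_p)\,t\,\mathbf U(\Z_p)$ with $t\in\mathbf T(\Z_p)$, and $\la gv_\Lambda,v_\Lambda\ra=\Lambda(t)$. Write $t=t_0t_1$, where $t_0$ has finite order prime to $p$ and $t_1\equiv1\bmod p$. Since $\mu(t_0)^p=(\pi\mu)(t_0)$, we have
$$\Lambda(\mu)(t)=[\lambda(\bar t)]\exp\la\Lambda(\mu),\log t_1\ra.$$
Modulo $p^3$, the right side is a polynomial of degree at most $2$ in $\mu$. Its value at $\mu_\infty$ is $[\lambda(\bar t)]=\la gm,m\ra$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{separation}]
Put $w=y_ix^{-1}$, $\kappa_0=\lambda-p\omega$ and $\kappa=\kappa_0-\pi(\mu+\varpi)$. Then
$$\lambda_i=w\cdot\kappa_0+p\omega,\qquad\Lambda=\kappa+p(\omega+\mu),\qquad\Lambda_i=w\cdot\kappa+p(\omega+\mu).$$
By the linkage principle,
$$\Xi=w'\cdot\kappa+p(\omega+\mu+\xi)\qquad\text{for some } w'\in W,\ \xi\in\Z R.$$
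Write $\Xi=\Xi'+p\Xi''$ with $\Xi'$ restricted. Since $\|\Xi\|\le\|\Lambda\|$, the weight $\Xi''$ is bounded. Over $G$ we have
$$L(\Xi)\otimes L(\pi\varpi)\simeq L(\Xi')\otimes E,\qquad E=L(\pi\Xi'')\otimes L(\pi\varpi).$$

The weights $\zeta$ of $E$ are bounded, and $\Xi'$ is at bounded distance from $w'\cdot\lambda+pX$. So all $\Xi'+\zeta$ lie in the alcove of $\Xi'$, and in particular they are restricted. Brauer's formula and the translation principle \cite[II.7]{J2} give
$$\ch(L(\Xi')\otimes E)=\sum_\zeta\dim E_\zeta\cdot\ch L(\Xi'+\zeta).$$
Therefore $\lambda_i=\Xi'+\zeta$ for some weight $\zeta$ of $E$.

It follows that $w\cdot\lambda-w'\cdot\lambda$ is at bounded distance from $pX$. Since $\lambda$ is $N$-generic, $w'=w$. The weights $\Xi'$ and $w\cdot\kappa+p\omega$ are now congruent modulo $pX$, and both are at bounded distance from $\lambda_i$. So they are equal, which gives
$$\Xi''=\mu+\xi,\qquad\zeta=w\pi(\mu+\varpi).$$
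Thus $\pi(\mu+\varpi)$ is a weight of $E$, whose highest weight is $\pi(\mu+\xi+\varpi)$. Hence $\xi\ge0$. On the other hand,
$$\Xi=\Lambda-\gamma_i(u')+p\xi\le\Lambda,$$
and the coefficients of $\gamma_i(u')$ are less than $p$ by (W5). Hence $\xi=0$.
\end{proof}

\section{The layers of the principal series}\label{sec:proof}

\subsection{Restricted Weyl modules}
The following lemma goes back to Wong \cite{Wo}. We include a proof that covers the twisted groups.

\begin{Lem}\label{cyclic}
Let the coordinates of $\nu$ lie in $[1,p-2]$. Then $\bar v_\nu$ generates $\bar V(\nu)$ over $kG$, and every simple $G$-quotient of $\bar V(\nu)$ is isomorphic to $L(\nu)$.
\end{Lem}

\begin{proof}
The head of $\bar V(\nu)$ over the first Frobenius kernel is a $\bG_k$-module $\bigoplus L(\nu')\otimes E_{\nu'}$, where $\nu'$ is restricted and the kernel acts trivially on $E_{\nu'}$, see \cite[II.3]{J2}. Since $\bar V(\nu)$ has simple head over $\bG_k$, only $\nu'=\nu$ appears. All weights of $E_\nu$ are $\le0$, so they are zero, and $E_\nu=k$. Hence $\bar v_\nu$ generates $\bar V(\nu)$ under the operators $f_\alpha$, $\alpha\in\Delta$.

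Filter $\bar V(\nu)$ by the heights of the weights. For $g\in U^*$, the element $g-1$ induces an operator $\sum_{\alpha\in\Delta}c_\alpha(g)f_\alpha$ on the associated graded space. The vectors $(c_\alpha(g))_\alpha$ are the $\F_p$-points of the vector group $\mathbf U^*/[\mathbf U^*,\mathbf U^*]$, so they span $k^\Delta$. Thus the graded space of $kU^*\bar v_\nu$ is stable under every $f_\alpha$, and $kU^*\bar v_\nu=\bar V(\nu)$.

Let $L(\nu')$ be a simple $G$-quotient, with $\nu'$ restricted. The image of $\bar v_\nu$ is a non-zero $U$-fixed vector. So $\nu$ and $\nu'$ agree on $T$, that is, $\nu-\nu'=(p-\pi)\xi$ with $\xi\in X$. If $\xi\ne0$, some coordinate of the right side has absolute value at least $p-1$, which is impossible.
\end{proof}

\subsection{The first two layers}

\begin{Thm}\label{criterion}
Let $N$ be large, and let $\lambda$ be $N$-generic and adapted to $I$.
\begin{enumerate}
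\item The module $\sigma_1$ occurs in the layer $J^1/J^2$ of $\bar M(\lambda)$ if and only if $p\nmid P_1(\omega+\pi^{-1}\lambda)$.
\item If $p\mid P_1(\omega+\pi^{-1}\lambda)$, then the layer $J^2/J^3$ of $\bar M(\lambda)$ is not semisimple.
\end{enumerate}
\end{Thm}

\begin{proof}
Write $M=M(\lambda)$ and $V=V(\lambda)$. Modulo $p^3$ they are generated over $\mR$ by $m$ and $v_\lambda$, the latter by Lemma \ref{cyclic}. By Theorem \ref{comparison} and Lemma \ref{idempotent}, $\sigma_i$ does not occur in $\bar M/J^i$.

By Proposition \ref{weyl}, $\sigma_1$ occurs in $\bar V/J^2$. So $\la zv_\lambda,v_\lambda\ra\not\equiv0\bmod p^2$ for some $z\in\mR\eps_1\mR$. Part (1) now follows from Theorem \ref{comparison} and Lemma \ref{idempotent}.

For part (2), assume that the layer $J^2/J^3$ of $\bar M$ is semisimple. By (1) we have $\eps_1\bar M\subset J^2$. The image of $\mR\eps_1\bar M$ in $J^2/J^3$ is then a direct sum of copies of $\sigma_1$. Hence
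$$\eps_2\mR\eps_1\bar M\subset J^3\bar M.$$
Since $\eps_2M$ and $\eps_2^*M$ lie in $M^2$, it follows that
$$\la zm,m\ra\equiv0\pmod{p^3}\qquad\text{for all } z\in\mR\eps_2\mR\eps_1\mR.$$

Each factor of $P_2(\omega+\pi^{-1}\lambda)$ differs by a bounded amount from $\la\lambda+\rho,\beta^\vee\ra$ for some root $\beta$. As $\lambda$ is generic, these factors are units. By Theorem \ref{comparison}, $\la zv_\lambda,v_\lambda\ra\equiv0\bmod p^3$ for the same elements $z$. Therefore
$$\eps_2\mR\eps_1\bar V\subset J^3\bar V.$$
By Proposition \ref{weyl}, the only copy of $L(\lambda_2)$ in the $\bG_k$-module $\bar V$ lies in $J^2/J^3$. By Lemma \ref{separation} with $\mu=\varpi=0$, the module $\sigma_2$ does not occur in $J^3\bar V$. So $\eps_2\mR\eps_1$ kills $\bar V$. Dually,
\begin{equation}\label{kills}
\eps_1^*\mR\eps_2^*\,\bar V^\vee=0.
\end{equation}

Proposition \ref{weyl} provides a subquotient $E$ of $\bar V^\vee$ that is a quotient of $\bar V(\lambda_2)$ and in which $\sigma_1$ occurs. By Lemma \ref{cyclic}, $E=\mR\eps_2^*E$. Hence $\eps_1^*\mR\eps_2^*E=\eps_1^*E\ne0$, contrary to \eqref{kills}.
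\end{proof}

For $SL_4(\F_p)$, the generic adapted weights are those described in the introduction. For them $P_1(\omega+\lambda)=l_1+2l_2+l_3+2$ lies strictly between $2p$ and $4p$. This gives the criterion stated there.

\subsection{Existence of the weights}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a component of $R$ of rank at least three. In it take $I$ of type $A_3$ if the component is simply laced, of type $B_3$ in $B_n$ and $F_4$, and of type $C_3$ in $C_n$. Every node outside $I$ is then joined to $I$ by at most one edge, and that edge is simple.

Let $\mU\subset X\otimes\mathbb R$ be the open set of $\xi$ such that
$$(\xi-\omega)_I=xu,\qquad u\in\mA_1,$$
and all coordinates of $\xi$ and of $\xi-\gamma_1(u)$ lie in $(0,1)$. If $(\lambda+\rho)/p\in\mU$, then $\lambda$ is adapted to $I$. By (W5), we get a point of $\mU$ from any $u\in\mA_1$, sufficiently small positive coordinates on the rest of the chosen component, and arbitrary coordinates in $(0,1)$ on the other components.

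We claim that $P_1(\pi^{-1}\xi)$ is an integer for some $\xi\in\mU$.
\begin{itemize}
\item If $\pi$ moves the chosen component, the relevant coordinates of $\xi$ vary freely in $(0,1)$, and the claim is clear.
\item If $\pi I=I$, then $P_1(\pi^{-1}\xi)=P_1(\omega)+P_1(xu)$. In types $A_3$, $B_3$ and $C_3$, the number $P_1(xu)$ equals $a+b-c-d$, $2(a+b+c)$ and $a+b+c$. Each of these takes the value $1$ on $\mA_1$.
\item If $\pi$ preserves the component, we can choose $I$ to be $\pi$-stable except in types ${}^2A_{2n}$ and ${}^3D_4$. There we choose $I$ with $\pi I=\{\alpha_2,\alpha_3,\alpha_4\}$, where $\alpha_4$ is joined to $\alpha_3$, respectively $\alpha_2$. Take $\la\xi,\alpha_4^\vee\ra=0.1$, and take $u=(0.5,0.4,0.3,0)$, respectively $u=(0.6,0.4,0.3,0)$. This is compatible with $\xi\in\mU$, and in both cases $P_1(\pi^{-1}\xi)=2$.
\end{itemize}

The form $P_1\circ\pi^{-1}$ is not proportional to a coroot. So its level hyperplane through $\xi$ is not fixed pointwise by any non-trivial element of $W\ltimes X$. The fixed sets of these elements form a locally finite family. Moving $\xi$ slightly within the hyperplane, we can assume that
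$$w\xi-\xi\notin X\qquad\text{for all } w\ne1.$$
At most two components are constrained in this construction. On each of the others we use a fixed point depending only on its type. Hence the distances from $w\xi-\xi$ to $X$, and from $\xi$ to the boundary of $\mU$, have a positive lower bound depending only on $r$.

The map $P_1:X\to\Z$ is surjective. So there is $\lambda\in X$ at bounded distance from $p\xi$ such that
$$P_1(\omega+\pi^{-1}\lambda)=p\,P_1(\pi^{-1}\xi)\in p\Z.$$
For a suitable $c>0$ and all large $p$, this weight is adapted to $I$ and $cp$-generic. By Theorem \ref{criterion}(2), the layer $J^2/J^3$ of $\bar M(\lambda)$ is not semisimple.
\end{proof}

Adding to $\lambda$ the fundamental weight of $\pi\alpha_3$ gives a generic weight in the same alcove, and changes $P_1(\omega+\pi^{-1}\lambda)$ by $1$. By Theorem \ref{criterion}(1), the multiplicities in the first layer are therefore not constant on the generic weights of an alcove.

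\end{document}
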